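# A short proof of the master T-fraction for super-augmented perfect matchings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elvey Price and Sokal found a Thron-type continued fraction that counts super-augmented perfect matchings by infinitely many statistics. Their proof uses a bijection with labelled two-coloured Schröder paths, together with Flajolet's theorem. We give a one-page proof that uses neither. Deleting the arch that closes first gives a three-term linear recurrence, and dividing this recurrence by its middle series gives the continued fraction.

## 1. The theorem

A perfect matching of $\{1,\dots,2n\}$, $n\ge0$, is a partition into $n$ *arches* $(j,k)$ with $j<k$. We call $j$ an *opener* and $k$ a *closer*.

A *super-augmented perfect matching*, or *diagram* for short, is a perfect matching together with a set of pairwise disjoint *lines* $\{i,i+1\}$, each joining an opener and a closer. A line is *wiggly* if its closer is on the left, and *dashed* if its closer is on the right. A vertex on no line is *pure*.

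For an arch $(j,k)$, define

$$
\begin{aligned}
\operatorname{qne}(j)&=\#\{\text{arches }(i,l): i<j<l\},\\
\operatorname{cr}(k)&=\#\{\text{arches }(i,l): j<i<k<l\},\\
\operatorname{ne}(k)&=\#\{\text{arches }(i,l): i<j<k<l\}.
\end{aligned}
$$

Let $t$ and $a_p,\ b_{p,q},\ f_{p,q},\ g_{p,q}$ ($p,q\ge0$) be independent commuting indeterminates. The weight of a diagram is the product of the weights of its vertices, which are as follows.

- An opener $j$ has weight $a_{\operatorname{qne}(j)}$ if it is pure, and weight $1$ otherwise.
- A closer $k$ with $(\operatorname{cr}(k),\operatorname{ne}(k))=(p,q)$ has weight $t\,b_{p,q}$ if it is pure, $t\,f_{p,q}$ if it is on a wiggly line, and $t\,g_{p,q}$ if it is on a dashed line.

The diagrams with $n$ arches have total weight $M_nt^n$, where $M_n=M_n(\mathbf a,\mathbf b,\mathbf f,\mathbf g)$ is the master polynomial of [4]. Put $b^\star_m=\sum_{p+q=m}b_{p,q}$, and define $f^\star_m$ and $g^\star_m$ likewise. In particular, $f^\star_{-1}=0$.

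**Theorem** (Elvey Price and Sokal [4, Theorem 2.1]). *As a formal power series, $\sum_{n\ge0}M_nt^n$ equals*

$$
\cfrac{1}{1-\delta_1t-\cfrac{\alpha_1t}{1-\delta_2t-\cfrac{\alpha_2t}{1-\delta_3t-\cdots}}}\tag{1}
$$

*with $\alpha_h=a_{h-1}b^\star_{h-1}$ and $\delta_h=f^\star_{h-2}+g^\star_{h-1}$.*

## 2. Previous work and what is new

Euler [5] found the continued fraction for $(2n-1)!!$, the number of perfect matchings. Flajolet [6] explained it by a bijection with labelled Dyck paths. Kasraoui and Zeng [7] included crossings and nestings. Sokal and Zeng [9] proved the case $\mathbf f=\mathbf g=0$ of the theorem, in mirror-image form.

To my knowledge, the only earlier proof of the full theorem is the original one [4, §§3–4]. It maps a diagram to a two-coloured Schröder path, labels the steps, and inverts this map. It then translates the statistics into heights and labels, sums over the labels, and applies Flajolet's theorem on weighted paths. The sequel by Bitonti, Deb and Sokal [1] uses the same method for increasing trees.

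An older way to prove a continued fraction is to exhibit series that satisfy a three-term linear recurrence. Sokal [8] calls this the *Euler–Gauss recurrence method*. Discussing continued fractions that count perfect matchings by various statistics, he notes that their proofs are bijective and writes: "I don't know whether results of this complexity can be proven by the Euler–Gauss recurrence method" [8, §3].

**What is new here is a proof of the full theorem by that method.** The required series count the diagrams that begin with $h$ pure openers, and the recurrence comes from deleting a single arch. No objects other than diagrams are introduced, and no outside result is used. In particular, this answers Sokal's question affirmatively for the master continued fractions for matchings in [4] and [9].

## 3. The proof

The first step is the classical Euler–Gauss argument (see [8, §2]), which we include in full. The *order* of a nonzero power series is the degree of its lowest term.

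**Lemma.** *Let $G_0,G_1,\dots$ be power series in $t$ over a field, with $G_h$ of order exactly $h$. Suppose that, for some scalars $\alpha_h$ and $\delta_h$,*

$$
G_0-G_1=1+\delta_1t\,G_0,\qquad
G_h-G_{h+1}=\alpha_ht\,G_{h-1}+\delta_{h+1}t\,G_h\quad(h\ge1).\tag{2}
$$

*Then $G_0$ equals (1).*

*Proof.* For $h\ge1$, the ratio $r_h=G_h/G_{h-1}$ is a power series of order $1$. Dividing the $h$-th equation by $G_h$ and rearranging gives

$$
G_0=\frac1{1-\delta_1t-r_1},\qquad r_h=\frac{\alpha_ht}{1-\delta_{h+1}t-r_{h+1}}.
$$

Substitute repeatedly until $r_N$ appears. Replacing $r_N$ by $0$ gives a truncation of (1). This changes the value by $O(t^N)$, because the error starts as $O(t)$ and gains a factor $t$ from each of the $N-1$ numerators $\alpha_ht$. Let $N\to\infty$. ∎

*Proof of the theorem.* Let $\mathcal A_h$ be the set of diagrams that begin with at least $h$ pure openers, and let $G_h$ be their total weight. Then $G_0=\sum_n M_nt^n$. The least number of arches in a member of $\mathcal A_h$ is $h$, so $G_h$ has order exactly $h$. By the lemma, applied over the field of rational functions in $\mathbf a,\mathbf b,\mathbf f,\mathbf g$, it suffices to prove (2).

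The difference $G_h-G_{h+1}$ counts the diagrams that begin with exactly $h$ pure openers. Take a nonempty one. Its vertex $h+1$ is a pure closer, the left end of a wiggly line, or the left end of a dashed line. Let $c$ be its first closer and $j$ the partner of $c$.

*Delete the arch $(j,c)$, its two vertices, and the line at $c$ if there is one. Then renumber the vertices.*

The table shows the effect in the three cases. Here $\mathsf O$ is an opener, $\mathsf C$ is a closer, and brackets enclose the two ends of a line. Unbracketed vertices are pure.

| Beginning | $c$ | Range of $j$ | Beginning becomes | Factor lost from the weight |
|---|---|---|---|---|
| $\mathsf O^h\,\mathsf C$ | $h+1$ | $1\le j\le h$ | $\mathsf O^{h-1}$ | $t\,a_{h-1}\,b_{h-j,\,j-1}$ |
| $\mathsf O^h\,[\mathsf{CO}]$ | $h+1$ | $1\le j\le h$ | $\mathsf O^{h}$ | $t\,f_{h-j,\,j-1}$ |
| $\mathsf O^h\,[\mathsf{OC}]$ | $h+2$ | $1\le j\le h+1$ | $\mathsf O^{h}$ | $t\,g_{h+1-j,\,j-1}$ |

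The last column follows from three observations.

- Every other arch closes after $c$, so $\operatorname{cr}(c)=c-1-j$ and $\operatorname{ne}(c)=j-1$.
- An initial run $\mathsf O^m$ has weight $a_0a_1\cdots a_{m-1}$.
- The vertices not shown keep their weights. They lie to the right of $c$, and the statistic of a vertex counts only arches passing over that vertex.

Fix a row and a value of $j$, and let $\mathsf O^m$ be the entry in the fourth column. Then deletion is a bijection onto $\mathcal A_m$. To undo it, take any diagram in $\mathcal A_m$, insert an arch whose ends occupy positions $j$ and $c$, and draw the line required by the row. The insertions occur before, among, or just after the $m$ initial pure openers. Hence no existing line is disturbed, and the result begins as in the first column.

Summing the last column over $j$ gives, for $h\ge1$,

$$
G_h-G_{h+1}=t\,a_{h-1}b^\star_{h-1}\,G_{h-1}+t\,f^\star_{h-1}\,G_h+t\,g^\star_h\,G_h .
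$$

For $h=0$ only the third row and the empty diagram occur, so $G_0-G_1=1+t\,g^\star_0\,G_0$. These are the equations (2). ∎

**Example.** The diagram with arches $(1,3),(2,5),(4,6)$ and wiggly line $\{3,4\}$ has weight $t^3a_0a_1f_{1,0}b_{1,0}b_{0,0}$. It belongs to the second row, with $h=2$ and $j=1$. Deletion leaves the arches $(1,3),(2,4)$, of weight $t^2a_0a_1b_{1,0}b_{0,0}$. The factor lost is $t\,f_{1,0}$.

## 4. The Ward polynomials

For completeness we also prove the two introductory theorems of [4].

**The five-variable fraction** [4, Theorem 1.2]. Set $a_p=1$, $f_{p,q}=w'$, $b_{0,q}=x$ and $g_{0,q}=z$. For $p\ge1$ set $b_{p,q}=u$ and $g_{p,q}=w''$. The closer of a dashed line $\{i,i+1\}$ has $\operatorname{cr}=0$ exactly when $(i,i+1)$ is an arch, since otherwise the arch opened at $i$ passes over it. So $M_n$ becomes the polynomial $W_n(x,u,z,w',w'')$ of [4], and the theorem gives

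$$
\alpha_h=x+(h-1)u,\qquad \delta_h=z+(h-1)(w'+w'').
$$

**The Ward fraction** [4, Theorem 1.1]. The Ward polynomials are $W_n(x)=\sum_kW(n,k)x^k$, where $W(0,0)=1$, $W(0,k)=0$ for $k\neq0$, and

$$
W(n,k)=(n+k-1)\,W(n-1,k-1)+k\,W(n-1,k).
$$

The claim is that $\sum_nW_n(x)t^n$ equals (1) with $\alpha_h=hx$ and $\delta_h=h-1$. In [4] this is deduced from the master theorem through an interpretation of $W(n,k)$ by matchings. It also follows directly from the lemma. We encode the recurrence by a derivation, a standard device (see Chen [2] and Dumont [3]).

On $\mathbb Q(x)[[v]]$ put

$$
\partial=\frac{x+v}{1-v}\,\frac{d}{dv},\qquad L(\varphi)=\sum_{n\ge0}t^n\,(\partial^n\varphi)\big|_{v=0},\qquad G_h=L\!\left(\frac{v^h}{1-v}\right).
$$

The functions $e_{n,k}=(x+v)^k/(1-v)^{n+k+1}$ satisfy

$$
\partial e_{n,k}=k\,e_{n+1,k}+(n+k+1)\,e_{n+1,k+1}.
$$

By induction, $\partial^ne_{0,0}=\sum_kW(n,k)\,e_{n,k}$, and therefore $G_0=\sum_nW_n(x)t^n$.

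For $k\ge1$, the operator $\partial$ turns a leading term $v^k$ into $kx\,v^{k-1}$. So $G_h$ has leading term $h!\,x^ht^h$.

Finally, $L(\varphi)=\varphi(0)+t\,L(\partial\varphi)$. Hence $G_0-G_1=L(1)=1$, and for $h\ge1$,

$$
G_h-G_{h+1}=L(v^h)=t\,L\!\left(\frac{h\,v^{h-1}(x+v)}{1-v}\right)=hxt\,G_{h-1}+ht\,G_h .
$$

This is (2) with the claimed coefficients. ∎

## 5. Why the proof is shorter

The choice of arch matters. Appendix B of [4] deletes the arch that *opens* first, and obtains a nonlinear partial differential equation for a four-variable specialization. That arch can pass over other closers, so deleting it changes their nesting numbers. The arch that *closes* first passes over no closer. Deleting it leaves the weight of every other closer unchanged, and the recurrence is linear even with all the indeterminates independent.

In the language of paths, $G_h$ counts the labelled paths of [4] that begin with $h$ rises. (A general path interpretation of the Euler–Gauss series is given in [8].) Defining $G_h$ directly on diagrams makes the encoding unnecessary:

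- The coloured paths, their labels and the height lemma [4, Lemma 4.1] disappear. The only map to invert is the deletion of one arch.
- The translation of the statistics at every vertex [4, Lemma 4.2] reduces to its easiest case, at and before the first closer, where the statistics are read off from positions.
- Flajolet's theorem and its adaptation to Schröder paths are replaced by one division.

The proof also identifies every tail of (1): the tail with numerator $\alpha_ht$ is $G_h/G_{h-1}$.
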